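\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Geodesic balls in K\"ahler manifolds]{Geodesic balls in K\"ahler manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a compact K\"ahler manifold of complex dimension $n$ with $\Ric\geq 2(n+1)g$, a geodesic ball of radius $R<\pi/2$ has at most $1+C/(n\cos^2R)$ times the volume of the Fubini--Study ball of the same radius, with $C$ an absolute constant. Nothing is assumed on the cut locus or on the rest of the curvature tensor. Thus Bishop's inequality, with projective space as the model, holds at every radius asymptotically in the dimension. It also holds up to an absolute constant, uniformly in the dimension and the radius. The inequality with constant one remains open.
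\end{abstract}

\maketitle

\section{Introduction}

Bishop's theorem bounds the volume of a geodesic ball, under a lower bound on the Ricci curvature, by the volume of a ball in a real space form. In K\"ahler geometry the natural models are the complex space forms. Comparison with them is known under stronger curvature hypotheses: a lower bound on the bisectional curvature \cite{LW}, on the holomorphic sectional and orthogonal Ricci curvatures \cite{NZ}, or, very recently, on the holomorphic sectional curvature alone \cite{Balls}. Under a Ricci bound alone the classical proof breaks down, because the volume density in polar coordinates can exceed that of the model; see \cite[Proposition 1.4]{XZ}. For positive Ricci curvature, sharp results are known at the two ends of the range of radii. Liu \cite{Liu1} proved the comparison for sufficiently small balls when the metric is real analytic. Zhang \cite{Zhang}, extending a theorem of Fujita \cite{Fujita}, proved it for the whole manifold. In between, there is Liu's non-sharp improvement of the Riemannian bound \cite{Liu2}, and there are results under additional hypotheses, for instance on the conjugate radius, which are reviewed in \cite{Balls, XZ}. Xiao and Zhou \cite{XZ} obtained a sharp comparison for certain domains built from a Green function, but the volumes of these domains do not bound those of geodesic balls \cite[Remark 4.4]{XZ}.

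In this paper we compare geodesic balls of arbitrary radius with those of projective space, assuming only the Ricci bound. We do not obtain the exact inequality, for which we know neither a proof nor a counterexample. We prove it up to a factor which tends to one as the dimension grows, and which is always bounded by an absolute constant.

\subsection{Main results}
Let $(M,g,J)$ be a compact connected K\"ahler manifold of complex dimension $n$ with
\begin{equation}\label{ric}
\Ric\geq 2(n+1)g .
\end{equation}
Equality holds for the Fubini--Study metric on $\CP^n$ with holomorphic sectional curvature $4$. That metric has diameter $\pi/2$ and volume $V_*=\pi^n/n!$. Its balls have volume
\[
V(R)=V_*\sin^{2n}R\quad\text{for } R\leq\pi/2,
\]
and $V(R)=V_*$ for $R\geq\pi/2$. We write $B(o,R)$ for the open geodesic ball in $M$ with center $o$ and radius $R$.

\begin{theorem}\label{thm1}
There are absolute constants $N_0$ and $C$ with the following property. If $M$ satisfies \eqref{ric}, $0<R<\pi/2$ and $n\cos^2R\geq N_0$, then for every $o\in M$
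\begin{equation}\label{main}
\vol B(o,R)\leq\Big(1+\frac{C}{n\cos^2R}\Big)V(R).
\end{equation}
\end{theorem}

Projective space shows that the leading term is optimal. Hence, for each fixed $R<\pi/2$, the supremum of $\vol B(o,R)/V(R)$ over all $n$-dimensional K\"ahler manifolds satisfying \eqref{ric} tends to $1$ as $n\to\infty$. Without the K\"ahler condition the limit is
\begin{equation}\label{Theta}
\Theta(R)=\frac{e^{\frac32(R\cot R-1)}}{\cos R}>1,
\end{equation}
as we check in Section \ref{examples}. Since $\Theta$ is unbounded, the theorems of Bishop and Zhang together do not bound the ratio by a constant. Our second result does.

\begin{theorem}\label{thm2}
There is an absolute constant $C_0$ such that, for every $n$, every $M$ satisfying \eqref{ric}, every $o\in M$ and every $R>0$,
\[
\vol B(o,R)\leq C_0\,V(R).
\]
\end{theorem}

It follows that, after increasing $C$, inequality \eqref{main} holds for all $n$ and all $R<\pi/2$. The constants are effective, but we have not tried to make them small, and the content of both theorems lies in high dimensions.

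\subsection{Approximate distance functions, gradient bounds and the Hermitian Hessian}
Let $\rho$ be the distance from $o$. On $\CP^n$ the function $v=\sin^2\rho$ satisfies
\[
y:=v+\frac{|\nabla v|^2}{4v}=1,\qquad \Delta v=n\frac{|\nabla v|^2}{v}-4v .
\]
On a general $M$ the two equations cannot be imposed together. The first one describes the distance function. The second one says that $v^{1-n}$ is the Green function used in \cite{XZ}. We interpolate between them by solving
\begin{equation}\label{pde}
\Delta v=n\frac{|\nabla v|^2}{v}-4v+4\kappa(y-1),
\end{equation}
where $\kappa$ is a large parameter. This is a viscous approximation of the eikonal equation $y=1$, and the model solves it for every $\kappa$.

The proof of Theorem \ref{thm1} balances two estimates. A maximum principle argument, in the manner of Cheng and Yau \cite{CY}, gives $y\leq\kappa/(\kappa-1)$. So $B(o,R)$ lies in a sublevel set of $v$ whose model volume is $(1+O(n/\kappa))V(R)$, and we want $\kappa$ much larger than $n$. The volume of the sublevel set is then bounded by combining Bochner's formula with its K\"ahler companion for the Hermitian part of the Hessian. This step works as long as $\kappa$ is at most a small multiple of $n^2\cos^2R$. The room between $n$ and $n^2\cos^2R$ gives \eqref{main}.

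Integrated K\"ahler Bochner formulas were used by Munteanu \cite{Mun} and Liu \cite{Liu2}, and monotonicity formulas for Green functions go back to Colding \cite{Col}. From Xiao and Zhou \cite{XZ} we take the way of measuring the Hessian against the model, and the idea of combining the two formulas with coefficients depending on $|\nabla\log v|^2$ so as to cancel the terms linear in the error. Their computation corresponds to $\kappa=0$. The new points are the equation \eqref{pde} and an additional weight $y^{2\kappa}$, which makes that cancellation compatible with a pointwise gradient bound.

\section{Approximate distance functions}

\subsection{Basic example}
On $\CP^n$ put $v=\sin^2\rho$. The geodesic spheres have principal curvature $2\cot2\rho$ in the direction $J\nabla\rho$ and $\cot\rho$ in the other directions. Therefore
\[
|\nabla v|^2=4v(1-v),\qquad \nabla^2v=2(1-v)I-2v\Pi,
\]
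where $\Pi$ is the orthogonal projection onto the complex line spanned by $\nabla\rho$.

This suggests the following notation for a smooth positive function $v$ on a domain of $M$. Let $\nu=\nabla v/|\nabla v|$; at a critical point let $\nu$ be any unit vector. Let $\Pi$ be the orthogonal projection onto the span of $\nu$ and $J\nu$. We identify symmetric tensors with endomorphisms, use real traces and norms, and set
\begin{equation}\label{notation}
\begin{gathered}
w=\frac{|\nabla v|^2}{4v},\qquad y=v+w,\qquad E=\nabla^2v-2wI+2v\Pi,\\
\tau=\tr E,\qquad h=\la E,\Pi\ra,\qquad E^+=\tfrac12(E-JEJ).
\end{gathered}
\end{equation}
The endomorphism $E^+$ commutes with $J$, so that
\begin{equation}\label{linalg}
h=2\la E^+\nu,\nu\ra,\qquad |E|^2\geq|E^+|^2\geq2|E^+\nu|^2\geq\tfrac12h^2.
\end{equation}
In the example $y=1$ and $E=0$. In general $\Delta v=\tau+4nw-4v$, and \eqref{pde} reads
\begin{equation}\label{tau}
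\tau=4\kappa(y-1).
\end{equation}

\subsection{The Dirichlet problem}
Fix $o\in M$ and $\kappa>1$, and put
\[
q=n+\kappa-1,\qquad \lambda=n+2\kappa-1,\qquad \bar y=\frac{\kappa}{\kappa-1}.
\]
For $\delta\in(0,1)$ smaller than the injectivity radius, let $\Omega=M\setminus B(o,\delta)$, a compact manifold with smooth boundary. Throughout, $o(1)$ denotes a quantity that tends to zero with $\delta$, all other data being fixed.

\begin{lemma}\label{existence}
There is a smooth solution $v$ of \eqref{pde} on $\Omega$ with $v=\delta^2$ on $\partial\Omega$ and $v\geq\delta^2$ on $\Omega$.
\end{lemma}

\begin{proof}
Equation \eqref{pde} can be written as
\begin{equation}\label{pde2}
\Delta v=4(n+\kappa)w+4(\kappa-1)v-4\kappa .
\end{equation}
For $G=v^{-q}$ this becomes
\[
\Delta G=4qG\,(\kappa G^{1/q}-\kappa+1).
\]
The constants $\bar y^{-q}<\delta^{-2q}$ are a subsolution and a supersolution of the Dirichlet problem with boundary value $\delta^{-2q}$. The method of sub- and supersolutions \cite{Sat} gives a solution between them. It is smooth up to the boundary by elliptic regularity.
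\end{proof}

From now on $v$ is this function. The vector fields $E\nabla v$ and $E^+\nabla v$ are smooth also at critical points, because $\Pi\nabla v=\nabla v$.

\begin{lemma}\label{bochner}
We have $E\nabla v=2v\nabla y$, and
\begin{align}
\dv(E\nabla v)&\geq|E|^2+2y\tau-4vh+(4q+2)\la\nabla v,\nabla y\ra,\label{B}\\
\dv(E^+\nabla v)&=|E^+|^2+2y\tau-4vh+2q\la\nabla v,\nabla y\ra.\label{K}
\end{align}
\end{lemma}

\begin{proof}
Write $S=\nabla^2v$ and $S^+=\frac12(S-JSJ)$. Then
\[
S\nabla v=E\nabla v+2(w-v)\nabla v,\qquad S^+\nabla v=E^+\nabla v+2(w-v)\nabla v .
\]
Differentiating $|\nabla v|^2=4vw$ gives $S\nabla v=2w\nabla v+2v\nabla w$, which proves the first assertion.

Since $g$ is K\"ahler, we have $\nabla_{\bar k}v_{i\bar j}=\nabla_{\bar j}v_{i\bar k}$, and hence $\dv S^+=\frac12\nabla\Delta v$. Together with Bochner's formula this gives
\begin{align*}
\dv(S\nabla v)&=|S|^2+\la\nabla v,\nabla\Delta v\ra+\Ric(\nabla v,\nabla v),\\
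\dv(S^+\nabla v)&=|S^+|^2+\tfrac12\la\nabla v,\nabla\Delta v\ra .
\end{align*}
From \eqref{notation} we compute
\begin{align*}
|S|^2-|E|^2=|S^+|^2-|E^+|^2&=4w\tau-4vh+8nw^2-16vw+8v^2,\\
\dv\big(2(w-v)\nabla v\big)&=2\la\nabla v,\nabla y\ra+2(w-v)\tau\\
&\qquad+8nw^2-8(n+3)vw+8v^2 .
\end{align*}
The first right hand side minus the second one is
\[
2y\tau-4vh-2\la\nabla v,\nabla y\ra+8(n+1)vw .
\]
By \eqref{pde2}, $\Delta v=4(q+1)y-4(n+1)v-4\kappa$, so
\[
\la\nabla v,\nabla\Delta v\ra=4(q+1)\la\nabla v,\nabla y\ra-16(n+1)vw .
\]
Finally $\Ric(\nabla v,\nabla v)\geq8(n+1)vw$ by \eqref{ric}. Substituting, we obtain \eqref{B} and \eqref{K}.
\end{proof}

\subsection{The gradient bound}
On $\partial\Omega$ we have $\nabla v=2\delta\sqrt w\,\partial_\rho$, and we take $\nu=\partial_\rho$. The principal curvatures of this small sphere are $\delta^{-1}+O(\delta)$. So for a unit vector $U$ tangent to $\partial\Omega$,
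\begin{equation}\label{bd1}
\la EU,U\ra=2\sqrt w-2w+O(\delta^2)(1+\sqrt w).
\end{equation}
Taking the trace and using \eqref{tau},
\begin{equation}\label{bd2}
\la E\nu,\nu\ra=4\kappa(y-1)+2(2n-1)(w-\sqrt w)+O(\delta^2)(1+\sqrt w).
\end{equation}
In these two formulas the implied constants depend on $M$.

\begin{proposition}\label{gradient}
If $\delta$ is small enough, then $y\leq\bar y$ on $\Omega$; equivalently, $\tau\leq4y$. Moreover $v\leq\bar y\sin^2\rho$ at the points of $\Omega$ where $\rho\leq\pi/2$.
\end{proposition}

\begin{proof}
Suppose that the maximum of $y$ exceeds $\bar y$. At a maximum point we then have $\tau>4y$.

If this point is interior, then $\nabla y=0$ and $\dv(E\nabla v)=2v\Delta y\leq0$ there. By \eqref{linalg} we have $|E|^2-4vh\geq-8v^2\geq-8y^2$. So \eqref{B} gives $\tau\leq4y$, a contradiction.

If it lies on $\partial\Omega$, then $w=y-\delta^2>1$ for small $\delta$, and \eqref{bd2} gives $\la E\nu,\nu\ra\geq4y-O(\delta^2)y>0$. Hence $2v\,\partial_\rho y=|\nabla v|\la E\nu,\nu\ra>0$. This is again a contradiction, as $\partial_\rho$ points into $\Omega$.

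We have proved $|\nabla v|^2\leq4v(\bar y-v)$. Therefore $\arcsin\sqrt{v/\bar y}$ is $1$-Lipschitz along paths in $\Omega$. Its boundary value is at most $\delta$ when $\delta$ is small, because $\bar y>1$. Integrating along minimizing geodesics from $o$ gives $\arcsin\sqrt{v/\bar y}\leq\rho$.
\end{proof}

\subsection{Two weighted vector fields}
Define the smooth vector fields
\[
A=v^{-n}y^{\lambda-1}\big(y\nabla v-\tfrac12E\nabla v\big),\qquad
B=v^{-n}y^{\lambda-1}\big(E^+\nabla v-y\nabla v\big).
\]
Their divergences are best expressed in terms of
\[
W=v^{-n}y^{\lambda+1},\qquad \sigma=\frac vy,\qquad \eta=\frac wy=1-\sigma,\qquad a=\frac{E\nu}{y},\qquad b=\frac{E^+\nu}{y}.
\]
We write $a_\nu=\la a,\nu\ra$ and $b_\nu=\la b,\nu\ra$. On $\CP^n$ we have $\sigma=\sin^2\rho$ and $a=b=0$.

\begin{lemma}\label{fields}
We have
\begin{equation}\label{AB}
\nabla\sigma=\sqrt{\sigma\eta}\,(2\nu-a),\qquad A=W\nabla\sigma,\qquad B=2W\sqrt{\sigma\eta}\,(b-\nu),
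\end{equation}
and
\begin{align}
\frac{\dv A}{W}&\leq-4\sigma-\frac{|E|^2}{2y^2}+4\sigma b_\nu-(\lambda-1)\eta|a|^2,\label{divA}\\
\frac{\dv B}{W}&=4\sigma+\frac\tau y+\frac{|E^+|^2}{y^2}-4(2\sigma+n\eta)b_\nu\label{divB}\\
&\qquad+2(n-1)\eta a_\nu+2(\lambda-1)\eta\la a,b\ra.\notag
\end{align}
In particular $\dv A\leq0$.
\end{lemma}

\begin{proof}
The identities \eqref{AB} follow from
\begin{equation}\label{grads}
\nabla v=2y\sqrt{\sigma\eta}\,\nu,\qquad \nabla y=\frac{E\nabla v}{2v}=y\sqrt{\eta/\sigma}\;a .
\end{equation}
Put $W_0=v^{-n}y^{\lambda-1}$. We use Lemma \ref{bochner}, the relation $2q+1-n=\lambda$, and $\la E^+\nabla v,\nabla v\ra=2vwh$. This gives
\begin{align*}
W_0^{-1}\dv(W_0\,y\nabla v)&=y\tau-4vy+\lambda\la\nabla v,\nabla y\ra,\\
W_0^{-1}\dv(\tfrac12W_0E\nabla v)&\geq\tfrac12|E|^2+y\tau-2vh+\lambda\la\nabla v,\nabla y\ra+(\lambda-1)\tfrac vy|\nabla y|^2,\\
W_0^{-1}\dv(W_0E^+\nabla v)&=|E^+|^2+2y\tau-(4v+2nw)h+2q\la\nabla v,\nabla y\ra\\
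&\qquad+\tfrac{\lambda-1}{y}\la E^+\nabla v,\nabla y\ra .
\end{align*}
Subtract the second line from the first, and the first from the third. Then divide by $y^2$ and use \eqref{grads}, $h=2yb_\nu$ and $2q-\lambda=n-1$. We obtain \eqref{divA} and \eqref{divB}.

By \eqref{linalg}, the right hand side of \eqref{divA} is at most $-4\sigma-|b|^2+4\sigma b_\nu\leq-4\sigma+4\sigma^2\leq0$.
\end{proof}

\begin{lemma}\label{boundary}
Uniformly on $\partial\Omega$ we have
\[
\la A,\partial_\rho\ra\leq(2+o(1))\,\delta^{1-2n},\qquad
|\la A,\partial_\rho\ra|+|\la B,\partial_\rho\ra|\leq C_1\,y^{\lambda-1}\delta^{1-2n},
\]
with $C_1$ independent of $\delta$.
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $v=\delta^2$, $|\nabla v|=2\delta\sqrt w$ and $0\leq w\leq\bar y$. By \eqref{bd1} and \eqref{bd2}, both $\la E\nu,\nu\ra$ and $h$ are bounded independently of $\delta$. This gives the second estimate. By \eqref{bd2} we also have $\la A,\partial_\rho\ra=2\delta^{1-2n}(f(w)+o(1))$, where
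\[
f(w)=2\kappa w^{\lambda-1/2}+(2n-1)w^\lambda-(2\kappa+2n-2)w^{\lambda+1/2}.
\]
The function $w^{3/2-\lambda}f'(w)$ is a concave quadratic polynomial in $\sqrt w$. It is positive at $0$, and its value at $1$ is $\lambda-2\kappa-n+1=0$. Hence $f\leq f(1)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first prove a weighted integral estimate, Proposition \ref{integral}. It bounds the flux of $\nabla v$ through the level sets of $v$, and this in turn bounds the volume of the sublevel sets.

\subsection{Fixing the parameters}
Put
\[
\eps=\frac1{n\cos^2R}\leq\frac1{N_0}.
\]
In this section the constants implied by $O(\cdot)$ are \emph{absolute}, and we take $N_0$ as large as needed. Note that $1/n\leq\eps$. We choose $\kappa$ so that
\[
\lambda=n+2\kappa-1=\frac{n}{32\eps},
\]
and we set
\[
\alpha=\frac{2\kappa}{\lambda},\qquad c=\bar y\sin^2R,\qquad z_1=(1+\eps)\frac{c}{1-c}.
\]
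Then $\frac12\leq\alpha\leq1$ and $\bar y-1=O(1/\lambda)$. Since $1/\lambda=32\eps^2\cos^2R$, we have $1-c=(1+O(\eps^2))\cos^2R>0$. Consequently
\begin{equation}\label{params}
\frac1{n(1-c)}=(1+O(\eps^2))\eps,\qquad \frac1{\lambda(1-c)}=O(\eps^2),\qquad \frac n\kappa=O(\eps).
\end{equation}
We take $\delta$ small enough for Proposition \ref{gradient} to apply, and with $\delta^2<c$. Then
\begin{equation}\label{inclusion}
B(o,R)\cap\Omega\subset\{v<c\}.
\end{equation}

\subsection{The integral estimate}
We regard
\[
z=\frac\sigma\eta=\frac vw\in(0,\infty],\qquad \ell=\Big(\frac z{z_1}\Big)^{\alpha/2}
\]
as functions of $\sigma$. A dot denotes the derivative $\sigma\eta\,\frac{d}{d\sigma}=z\frac d{dz}$. Thus $\dot\ell=\alpha\ell/2$ and $\dot\eta=-\sigma\eta$.

\begin{proposition}\label{integral}
We have
\[
\int_{\{z\leq z_1\}}\frac{2\alpha\ell}{\eta}\,W\,dV\leq(1+O(\eps))\,4nV_*+o(1).
\]
\end{proposition}

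\begin{proof}
Let $\chi(\ell)$ be equal to $1$ for $\ell\leq1$, equal to $0$ for $\ell\geq1+\eps$, and affine in between. For $\ell\leq1+\eps$ define
\[
\psi=\frac{1+2\eps-\ell}{\eta},\qquad \theta=\chi(\ell)\,\frac zn,\qquad \mu=\frac{\alpha\ell}{2(1+2\eps-\ell)},
\]
so that $\dot\psi=(\sigma-\mu)\psi$. For $\ell\geq1+\eps$ extend $\psi$ continuously as a constant, and put $\theta=0$. The vector field
\[
X=\psi\,(A+\theta B)
\]
is Lipschitz on $\Omega$. We claim that almost everywhere
\begin{equation}\label{claim}
\dv X\leq
\begin{cases}
-(1-O(\eps))\,4\mu\psi W&\text{if }\ell\leq1,\\
0&\text{if }\ell>1.
\end{cases}
\end{equation}
On the two level sets where the coefficients have a corner, $\nabla\sigma=0$ almost everywhere, so we may use derivatives from the left there. Where $\ell>1+\eps$ the claim follows from $\dv A\leq0$. So we assume from now on that $\ell\leq1+\eps$.

\smallskip
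\emph{Step 1: the divergence.} In this region $z\leq(1+\eps)^4z_1$, so $1/\eta=1+z\leq(1+\eps)^5/(1-c)$. By \eqref{params} and the definitions,
\begin{equation}\label{sizes}
n\eta\geq\frac1{2\eps},\qquad \theta\leq\frac zn\leq\frac1{n\eta}\leq2\eps,\qquad |\dot\theta|\leq2,\qquad \frac\ell8\leq\mu\leq\frac1\eps .
\end{equation}
By \eqref{AB},
\[
\la\nabla\psi,A\ra=W\dot\psi\,|2\nu-a|^2,\qquad
\la\nabla(\psi\theta),B\ra=2W(\dot\psi\theta+\psi\dot\theta)\la2\nu-a,b-\nu\ra .
\]
By \eqref{linalg} and $\theta\leq\frac12$,
\[
-\frac{|E|^2}{2y^2}+\theta\,\frac{|E^+|^2}{y^2}\leq-(1-2\theta)|b|^2 .
\]
We insert these in \eqref{divA} and \eqref{divB}, and use $\tau/y\leq4$. The result is
\begin{equation}\label{divX}
\begin{split}
\frac{\dv X}{\psi W}\leq{}&-4(1-\theta)\mu+4(\theta-\dot\theta)+4L_1b_\nu+L_2a_\nu\\
&-(1-2\theta)|b|^2+2(\Lambda\theta-\dot\theta)\la a,b\ra-\Lambda|a|^2,
\end{split}
\end{equation}
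where
\begin{align*}
\Lambda&=\lambda\eta+\mu-1,\\
L_1&=\sigma-n\eta\theta-(\sigma+\mu)\theta+\dot\theta,\\
L_2&=2(n-1)\eta\theta+2(2-\theta)(\mu-\sigma)+2\dot\theta .
\end{align*}

\smallskip
\emph{Step 2: the quadratic terms.} By \eqref{sizes} and the choice of $\lambda$,
\begin{equation}\label{Lambda}
\lambda\eta\geq\frac1{64\eps^2},\qquad \Lambda=(1+O(\eps))\lambda\eta,\qquad
\theta^2\lambda\eta\leq\frac{1}{32\,\eps\, n\eta}\leq\frac1{16}.
\end{equation}
Hence $|\Lambda\theta-\dot\theta|\leq(\frac14+O(\eps))\sqrt\Lambda\leq\sqrt{\Lambda/8}$, and so
\[
2(\Lambda\theta-\dot\theta)\la a,b\ra\leq\tfrac12\Lambda|a|^2+\tfrac14|b|^2 .
\]
As $1-2\theta\geq\frac34$, the second line of \eqref{divX} is at most $-\frac12|b|^2-\frac12\Lambda|a|^2$. Completing the squares gives
\begin{equation}\label{divX2}
\frac{\dv X}{\psi W}\leq-4(1-\theta)\mu+4(\theta-\dot\theta)+8L_1^2+\frac{L_2^2}{2\Lambda}.
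\end{equation}
Since $n\eta\theta=\chi\sigma$, we also have $|L_2|\leq4\mu+6\sigma+2|\dot\theta|$.

\smallskip
\emph{Step 3: the region $\ell\leq1$.} Here $\dot\theta=\theta$ and $n\eta\theta=\sigma$. The leading terms of $L_1$ therefore cancel, and $L_1=\theta(\eta-\mu)$. Moreover $z/z_1\leq\ell\leq8\mu$ and $z_1/n\leq2\eps$, so $\theta\leq16\eps\mu$. Using \eqref{sizes} and \eqref{Lambda} we get
\begin{gather*}
L_1^2\leq\theta^2+\theta^2\mu^2=O(\eps)\mu,\qquad \frac{\mu^2}{\lambda\eta}\leq64\eps\mu,\\
\frac{\sigma^2}{\lambda\eta}\leq\frac z\lambda=32\eps\theta=O(\eps)\mu,\qquad \frac{\theta^2}{\lambda\eta}=O(\eps)\mu .
\end{gather*}
Thus the right hand side of \eqref{divX2} is at most $-4\mu+O(\eps)\mu$.

\smallskip
\emph{Step 4: the region $1<\ell\leq1+\eps$.} Here $\mu\geq1/(8\eps)$. By \eqref{sizes} we have $L_1=O(1)$ and $L_2=O(1/\eps)$. So $L_2^2/\Lambda=O(1)$ by \eqref{Lambda}. The right hand side of \eqref{divX2} is at most $-3\mu+O(1)\leq0$. This proves \eqref{claim}.

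\smallskip
\emph{Step 5: the boundary term.} At the points of $\partial\Omega$ where $y\geq\delta$ we have $\sigma\leq\delta$, so $\psi=1+2\eps+o(1)$ and $\theta=o(1)$. At the other points $y^{\lambda-1}=o(1)$, while $\psi$ and $\theta$ are bounded. In both cases Lemma \ref{boundary} gives
\[
\la X,\partial_\rho\ra\leq2(1+2\eps+o(1))\,\delta^{1-2n}.
\]
The area of $\partial\Omega$ is $(2nV_*+o(1))\delta^{2n-1}$. Hence
\[
-\int_\Omega\dv X\,dV=\int_{\partial\Omega}\la X,\partial_\rho\ra\,dA\leq(1+2\eps)\,4nV_*+o(1).
\]
Since $4\mu\psi=2\alpha\ell/\eta$, the proposition follows from \eqref{claim}.
\end{proof}

\subsection{The flux through the level sets}
For a regular value $s\in(\delta^2,c)$ of $v$, put $F(s)=\int_{\{v=s\}}|\nabla v|\,dA$. For $0<s<1$ put
\[
\phi(s)=\frac1{1-s}\Big(\frac{s}{(1-s)z_1}\Big)^{\alpha/2}.
\]

\begin{lemma}\label{flux}
Uniformly in the regular value $s\in(\delta^2,c)$,
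\[
\phi(s)\,s^{-n}F(s)\leq(1+O(\eps))\,4nV_*+o(1).
\]
\end{lemma}

\begin{proof}
We work on $\{v<c\}$, where
\[
\dv\big(\phi(v)v^{-n}\nabla v\big)=v^{-n}\big(\phi\,(\tau-4v)+4vw\phi'\big).
\]
Substitute \eqref{tau}, $w=(1-v)+(y-1)$, $4\kappa=2\alpha\lambda$ and $v\phi'=\phi\,(v+\alpha/2)/(1-v)$. We find
\begin{equation}\label{divphi}
\dv\big(\phi(v)v^{-n}\nabla v\big)=2\alpha\,\phi(v)\,v^{-n}\big(1+\lambda_1(y-1)\big),
\end{equation}
where
\[
\lambda\leq\lambda_1=\lambda+\frac{\alpha+2v}{\alpha(1-v)}\leq\lambda+\frac5{1-c}.
\]

Consider a point where \eqref{divphi} is positive. There $1-1/\lambda<y\leq\bar y$, so $y-1=O(1/\lambda)$ and $y^\lambda\geq\frac14$. Bernoulli's inequality and \eqref{params} give
\[
1+\lambda_1(y-1)\leq y^\lambda+O(\eps^2)\leq(1+O(\eps^2))\,y^{\lambda+1}.
\]
By \eqref{params} again, $w=(1+O(\eps^2))(1-v)$. It follows that
\[
z=(1+O(\eps^2))\frac v{1-v}\leq z_1,\qquad \phi(v)=(1+O(\eps^2))\frac\ell\eta .
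\]
Therefore the positive part of \eqref{divphi} is supported in $\{z\leq z_1\}$, and it is at most $(1+O(\eps^2))\,2\alpha\ell W/\eta$.

Now apply the divergence theorem on $\{v<s\}$. On $\partial\Omega$ we have $|\nabla v|\leq2\delta\sqrt{\bar y}$. So the flux through $\partial\Omega$ is at most a constant independent of $\delta$ times $\phi(\delta^2)$, which is $o(1)$. The lemma follows from Proposition \ref{integral}.
\end{proof}

\subsection{The volume of the sublevel set}
For $0<s<c$ we have $(1-s)z_1/s\geq1$. Since $\alpha\leq1$, this gives
\[
\frac1{\phi(s)}\leq z_1^{1/2}s^{-1/2}(1-s)^{3/2}.
\]
By the coarea formula, Sard's theorem and Lemma \ref{flux},
\begin{align*}
\int_{\{v<c\}}w\,dV&=\int_{\delta^2}^c\frac{F(s)}{4s}\,ds\\
&\leq(1+O(\eps))\,nV_*z_1^{1/2}\int_0^cs^{n-3/2}(1-s)^{3/2}\,ds+o(1).
\end{align*}
The inequality $\log(c/s)\geq c-s$ implies $1-s\leq(1-c)(c/s)^{1/(1-c)}$. Hence, by \eqref{params}, the last integral is at most
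\[
\frac{c^{n-1/2}(1-c)^{3/2}}{n-\frac12-\frac{3}{2(1-c)}}=(1+O(\eps))\,\frac{c^{n-1/2}(1-c)^{3/2}}{n}.
\]
Recalling the value of $z_1$, we obtain
\begin{equation}\label{intw}
\int_{\{v<c\}}w\,dV\leq(1+O(\eps))\,V_*c^n(1-c)+o(1).
\end{equation}

Next integrate \eqref{pde2} over $\{v<s\}$, for a regular value $s<c$. The integral of $\Delta v$ is
\[
F(s)-\int_{\partial\Omega}|\nabla v|\,dA\geq-o(1).
\]
On this set $\kappa-(\kappa-1)v\geq\kappa(1-c)$. Letting $s$ increase to $c$, we get
\[
\kappa(1-c)\vol\{v<c\}\leq(n+\kappa)\int_{\{v<c\}}w\,dV+o(1).
\]
By \eqref{intw} and $n/\kappa=O(\eps)$, this yields
\[
\vol\{v<c\}\leq(1+O(\eps))\,V_*\,\bar y^{\,n}\sin^{2n}R+o(1).
\]
Finally $\bar y^{\,n}=1+O(n/\kappa)=1+O(\eps)$. We use \eqref{inclusion} and let $\delta\to0$. The conclusion is $\vol B(o,R)\leq(1+O(\eps))V(R)$, which is Theorem \ref{thm1}. \qed

\begin{remark}
The factor $\bar y^{\,n}$ would disappear only in the limit $\kappa\to\infty$. What prevents this limit is the term $2\Lambda\theta\la a,b\ra$ in \eqref{divX}, which can be absorbed only while $\Lambda\theta^2$ stays bounded. This is why the argument does not give the exact inequality.
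\end{remark}

\section{Proof of Theorem \ref{thm2}}

We use Zhang's theorem \cite[Theorem 1.1]{Zhang}: a compact K\"ahler manifold of complex dimension $n$ satisfying \eqref{ric} has volume at most $V_*$. This settles the case $R\geq\pi/2$. For $R<\pi/2$ there are three cases.

\begin{itemize}
\item If $n\cos^2R\geq N_0$, then Theorem \ref{thm1} gives the bound with constant $1+C/N_0$.

\item If $n\leq2N_0$, we apply Bishop's theorem for nonnegative Ricci curvature and $\sin R\geq2R/\pi$. This gives
\[
\vol B(o,R)\leq V_*R^{2n}\leq(\pi/2)^{4N_0}\,V(R).
\]

\item In the remaining case $\cos^2R<N_0/n<\frac12$. Since $(1-x)^{-1}\leq e^{2x}$ for $0\leq x\leq\frac12$, Zhang's theorem gives
\[
\vol B(o,R)\leq V_*=(1-\cos^2R)^{-n}\,V(R)\leq e^{2N_0}\,V(R).
\]
\end{itemize}
We take $C_0$ to be the largest of the three constants. \qed

\section{Examples}\label{examples}

We compare Theorem \ref{thm1} with the Riemannian bound, and then with a K\"ahler family whose injectivity radius tends to zero. In both computations $R\in(0,\pi/2)$ is fixed and $n\to\infty$.

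\subsection{Round spheres}
Among Riemannian manifolds of real dimension $2n$ satisfying \eqref{ric}, the largest balls are those of the sphere of curvature $k=(2n+2)/(2n-1)$. We have $\sqrt k=1+\frac3{4n}+O(n^{-2})$. So the ratio of its polar volume density to that of $\CP^n$ satisfies
\[
\frac{\big(\sin(\sqrt k\,r)/\sqrt k\big)^{2n-1}}{\sin^{2n-1}r\,\cos r}\longrightarrow\Theta(r),
\]
uniformly for $0<r\leq R$, with $\Theta$ as in \eqref{Theta}. The volume of the ball concentrates at $r=R$, so the ratio of the volumes tends to $\Theta(R)$. The series of $\log\cos R$ and $R\cot R$ give
\[
\log\Theta(R)=\sum_{j\geq2}\Big(\frac{4^j-1}{j}-3\Big)\zeta(2j)\Big(\frac R\pi\Big)^{2j}>0,
\]
where $\zeta$ is the Riemann zeta function. Hence both theorems fail without the K\"ahler condition.

\subsection{Products}
Let $M=\CP^1\times\CP^{n-1}$, with the product metric of Einstein constant $2(n+1)$. The first factor is a round sphere of radius $(2n+2)^{-1/2}$. So the injectivity and conjugate radii of $M$ are at most $\pi/\sqrt{2n+2}$, and for large $n$ a ball of radius $R$ reaches far beyond both. Integrating over the first factor, we find for large $n$
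\[
\frac{\vol B(o,R)}{V_*}=\Big(\frac n{n+1}\Big)^{n}\int_0^\pi\sin t\;\sin^{2n-2}\sqrt{\tfrac{n+1}{n}R^2-\tfrac{t^2}{2n}}\;dt .
\]
Therefore
\[
\frac{\vol B(o,R)}{V(R)}\longrightarrow\frac{e^{R\cot R-1}}{\sin^2R}\int_0^\pi\sin t\;e^{-t^2\cot R/(2R)}\,dt .
\]
By Theorem \ref{thm1} this limit is at most $1$. It tends to $1$ as $R\to0$ and to $2/e$ as $R\to\pi/2$. Thus balls which reach far past the cut locus can have volume close to the bound \eqref{main}.

\end{document}
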